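\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spc}{\operatorname{Sp}_{\mathrm{c}}}
\newcommand{\Spp}{\operatorname{Sp}_{\mathrm{Pol}}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ang}{\mathrm{ang}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zz}{\mathbf{0}}

\title{The degree spectra of compact Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every separable complete metric structure can be turned into a continuum so that isomorphism becomes homeomorphism, and so that a Turing degree computes the structure exactly when it computes a compact presentation of the continuum. We deduce that the compact degree spectra of compacta, up to homeomorphism, are precisely the degree spectra of Polish metric spaces, up to isometry. The $\Pi^0_1$ compacta, and likewise the $\Sigma^0_1$ compacta, realise precisely those spectra that contain $\zz'$. In particular, every spectrum of a countable structure occurs. The converse fails already for a c.e.~closed subset of $[0,1]^2$.
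\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the computational power needed to present a \emph{compactum}, that is, a non-empty compact Polish space, up to homeomorphism. Every compactum embeds into the Hilbert cube $Q=[0,1]^\omega$, and the standard notions of effective presentability can be expressed in terms of such embeddings \cite{DM,HKS}. A compactum may have:
\begin{enumerate}
\item a $\Sigma^0_1$ (c.e.~closed) copy in $Q$ or, equivalently, a computable Polish presentation;
\item a $\Pi^0_1$ (effectively closed) copy in $Q$;
\item a copy in $Q$ that is both $\Sigma^0_1$ and $\Pi^0_1$ or, equivalently, a computably compact presentation.
\end{enumerate}
The definitions are recalled in Section~\ref{sec:prel}. Neither (1) nor (2) implies (3) \cite{HKS,LMN,BHM}. For (1), Koh, Melnikov and Ng \cite{KMN} found a counterexample in the unit square. Counterexamples in the unit interval were then found by Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov \cite{BBGKM} and, independently, by Bosserhoff~\cite{Bos}.

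\subsection{Degree spectra of compacta}
The authors of \cite{BBGKM} single out the following as a central problem of the area.

\begin{center}
Q1: \emph{When does a $\Pi^0_1$ or $\Sigma^0_1$ compactum have a computably compact presentation?}
\end{center}

The usual way to measure how far a space is from having such a presentation is to relativise. The \emph{compact spectrum} $\Spc(X)$ is the set of Turing degrees $\dd$ such that $X$ has a $\dd$-computably compact presentation. The \emph{Polish spectrum} $\Spp(X)$ is defined in the same way from Polish presentations. Hoyrup, Kihara and Selivanov \cite{HKS} began the study of the resulting question.

\begin{center}
Q2: \emph{Which sets of Turing degrees are spectra of compacta?}
\end{center}

The known answers concern particular classes. The compact spectra of Stone spaces are those of countable Boolean algebras \cite{HMN,HKS}. Solenoids realise the sets $\{\dd : A \text{ is c.e.~in } \dd\}$, through Pontryagin duality \cite{LMN}. Homological codings realise the sets $\{\dd : \dd^{(n)}\geq \mathbf{a}\}$ \cite{HKS}. In each case the space is analysed through a countable algebraic invariant. The same is true of the subsets of $[0,1]$ in \cite{BBGKM}, where an effective duality with expanded Boolean algebras is suggested.

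For countable structures, no intrinsic description of the possible spectra is known. A question like Q2 is instead answered for a class by showing that the class realises the spectra of \emph{all} countable structures, as Hirschfeldt, Khoussainov, Shore and Slinko \cite{HKSS} did for graphs, lattices, rings and groups. As far as we know, it was open whether compacta realise all these spectra, and also whether they realise any others.

Descriptive set theory suggests a different benchmark. Hjorth \cite{Hj} proved that compacta cannot be classified by countable structures. Zielinski \cite{Zi} proved that their homeomorphism relation is a complete orbit equivalence relation, and hence is Borel bireducible with isometry of Polish metric spaces \cite{GK}. Chang and Gao \cite{CG} extended this to continua; see also \cite{RZ}. These reductions are Borel, and they do not control the degrees of presentations.

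\subsection{Results}
We show that the benchmark from descriptive set theory is the right one degree by degree, without the loss of a single jump. A \emph{metric structure} is a Polish metric space with a sequence of Lipschitz predicates (Definition~\ref{def:ms}). Countable structures, Polish metric spaces, separable Banach spaces and separable $C^*$-algebras are all examples. We write $\Sp(M)$ for the set of degrees that compute a presentation of $M$.

\begin{theorem}\label{thm:main}
To every metric structure $M$ one can assign a continuum $X(M)$ so that the following hold for all $M,M'$ of the same signature and every degree $\dd$.
\begin{enumerate}
\item $M$ and $M'$ are isomorphic iff $X(M)$ and $X(M')$ are homeomorphic.
\item $X(M)$ has a $\dd$-computably compact presentation iff $\dd\in\Sp(M)$.
\item $X(M)$ has a $\Pi^0_1(\dd)$ copy iff it has a $\Sigma^0_1(\dd)$ copy iff $\dd'\in\Sp(M)$.
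\end{enumerate}
\end{theorem}

An assignment with property (1) alone is provided by the work of Zielinski and of Chang and Gao. What is new is (2) and (3).

Call a set of degrees an \emph{isometry spectrum} if it equals $\Sp(M)$ for a Polish metric space $M$ with no further predicates. Together with a translation in the opposite direction, Theorem~\ref{thm:main} answers Q2 for compact spectra in the sense of \cite{HKSS}. It also settles the degree-theoretic form of both halves of Q1.

\begin{theorem}\label{thm:spectra}
Let $S$ be a set of Turing degrees.
\begin{enumerate}
\item $S$ is the compact spectrum of a compactum iff $S$ is an isometry spectrum iff $S$ is the spectrum of a metric structure.
\item $S$ is the compact spectrum of a $\Pi^0_1$ compactum iff it is the compact spectrum of a $\Sigma^0_1$ compactum iff it is an isometry spectrum containing $\zz'$.
\item $S$ is the Polish spectrum of a perfect compactum iff $S=\{\dd:\dd'\in S_0\}$ for some isometry spectrum $S_0$.
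\end{enumerate}
In each case the compactum can be taken to be a continuum.
\end{theorem}

Thus every spectrum ever constructed for a countable structure is available in topology. For instance, the theorem of Slaman \cite{Sl} and Wehner \cite{We} gives:

\begin{corollary}\label{cor:SW}
There is a continuum that has both a $\Pi^0_1$ copy and a $\Sigma^0_1$ copy, and that has a $\dd$-computably compact presentation if and only if $\dd\neq\zz$.
\end{corollary}

Our last result shows that metric spaces cannot be replaced by countable structures in Theorem~\ref{thm:spectra}.

\begin{theorem}\label{thm:plane}
There is a c.e.~closed continuum in $[0,1]^2$ whose compact spectrum is not the spectrum of any countable structure. There is also a continuum in $[0,1]^2$ whose Polish spectrum is not the spectrum of any countable structure.
\end{theorem}

So no degree-preserving duality with a class of countable structures, of the kind known for Stone spaces, can cover the c.e.~closed subsets of the square.

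The difficulty in Theorem~\ref{thm:main} is that a presentation of a continuum is a crude measuring device. With finitely much advice it can read a given continuous function only to a fixed accuracy, whereas a presentation of $M$ needs every accuracy. We therefore magnify, and display numbers such as $2^n|R(\bar x)-q|$ on one fixed scale. This creates a second problem, since the space now depends on the countably many points $\bar x$ chosen for display. We remove the dependence by displaying, on further coordinates, the same numbers for a dense set of asymptotically negligible perturbations of the chosen points. The resulting space does not remember any individual chosen point. Nevertheless, each of its presentations can assemble Cauchy sequences from them.

Two ingredients are taken from Zielinski's proof \cite{Zi}: the back-and-forth matching of dense sequences with vanishing errors, and the use of homeomorphism extension in $Q$.

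\section{Preliminaries}\label{sec:prel}

We often state effective facts without an oracle. All of them relativise.

\subsection{Computably compact spaces}
A \emph{computable Polish presentation} of a space consists of a compatible complete metric and a dense sequence of \emph{special points} whose distances are uniformly computable. Basic balls have special centres and rational radii. The presentation is \emph{computably compact} if from $n$ one can compute a finite cover by basic balls of radius $2^{-n}$. A non-empty closed set is $\Sigma^0_1$ if it has a dense computable sequence (equivalently, the basic balls meeting it form a c.e.~set). It is $\Pi^0_1$ if its complement is a c.e.~union of basic balls, and \emph{computable} if it is both. A $\Sigma^0_1$ or $\Pi^0_1$ \emph{compactum}, or \emph{copy}, always means a subset of $Q$. Any such set is $\zz'$-computable.

We use the following standard properties of a computably compact space $D$; see~\cite{DM}.
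\begin{itemize}
\item[(C1)] Some uniformly computable sequence of functions is dense in $C(D;\mathbb{R})$. The maximum and minimum of a computable function are uniformly computable.
\item[(C2)] The relation $K\subseteq U$ between $\Pi^0_1$ sets $K$ and c.e.~open sets $U$ is uniformly c.e.
\item[(C3)] The image of $D$ under a computable map into $Q$ is a computable closed set.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $K$ be a $\Pi^0_1$ subset of a computably compact space, and let $x\in K$ be a special point. The connected component $K[x]$ of $x$ in $K$ is $\Pi^0_1$, uniformly in~$x$.
\end{lemma}

\begin{proof}
Consider pairs $U,U'$ of finite unions of basic balls such that $x\in U$, $K\subseteq U\cup U'$, and the distance between the centres of any ball of $U$ and any ball of $U'$ exceeds the sum of their radii. By (C2), these pairs can be enumerated. In a compact Hausdorff space the component of a point is the intersection of its clopen neighbourhoods. Hence $K[x]$ is obtained by removing all such $U'$ from $K$.
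\end{proof}

We need two deeper results.

\begin{theorem}[Hoyrup, Kihara and Selivanov {\cite[Section 7]{HKS}}]\label{thm:HKS}
A compactum without isolated points has a $\dd$-computable Polish presentation iff it has a $\dd'$-computably compact presentation.
\end{theorem}

\begin{theorem}[Anderson; see {\cite[Chapter 5]{vM}}]\label{thm:And}
Every homeomorphism between two compact subsets of the face $\{\lambda\in Q:\lambda_0=0\}$ extends to a self-homeomorphism of~$Q$.
\end{theorem}

The second is a special case of the homeomorphism extension theorem for $Z$-sets. We do not need an effective version of it.

\subsection{Metric structures}

\begin{definition}\label{def:ms}
A \emph{signature} is a computable function $r\colon\omega\to\omega\setminus\{0\}$ with $r(0)=2$. A \emph{metric structure} is a non-empty complete separable metric space $(M,d)$ with predicates $R_k\colon M^{r(k)}\to\mathbb{R}$, $k\in\omega$, such that $R_0=d/2$ and
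\[
|R_k(\bar x)-R_k(\bar y)|\leq \max_i d(x_i,y_i).
\]
An \emph{isomorphism} is a bijection preserving all the predicates. A \emph{$\dd$-computable presentation} is a dense sequence $(c_i)$, possibly with repetitions, on whose tuples the predicates are uniformly $\dd$-computable.
\end{definition}

For a pure metric space, put $R_k=0$ when $k>0$. A countable structure in a computable language is given the discrete metric and the characteristic functions of its relations and of the graphs of its operations. Its spectrum is then the set of degrees that compute a copy. For a real Banach space use the predicates $\|x\|$ and $\|x+y-z\|/3$. For a $C^*$-algebra use its unit ball, with suitably scaled norms of the rational $*$-polynomials.

\section{Proofs}

In \S\S\ref{ss:skel}--\ref{ss:compl} we attach a continuum $Y(h)$ to any labelling $h$ of a fixed countable structure by points of $Q$, and determine what can be recovered from it. In \S\ref{ss:XM} we choose the labelling that codes $M$. Theorem~\ref{thm:main} is proved in \S\ref{ss:last}.

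\subsection{The skeleton}\label{ss:skel}
Let $V=\omega\times\omega$. The \emph{level} of $v=(n,i)$ is $|v|=n$. Let $N$ be the disjoint union of $V$ and the set of all expressions $[j;\sigma]$ with $j\in\omega$ and $\sigma\in V^{<\omega}$. Put $o=[0;\emptyset]$, and define $p,\ell\colon N\to N$ by
\begin{gather*}
p(v)=[\,|v|;\emptyset],\qquad p[j;\sigma v]=[j;\sigma],\qquad p[j+1;\emptyset]=[j;\emptyset],\qquad p(o)=o,\\
\ell(v)=v,\qquad \ell[j;\sigma v]=v,\qquad \ell[j;\emptyset]=o.
\end{gather*}
The computable structure $(N,p,\ell)$ is the \emph{skeleton}. We record it in one function $\tau\colon N^2\to\{1,\dots,8\}$, where $\chi$ denotes the truth value $0$ or $1$:
\[
\tau(m,m')=1+\chi(m=m')+2\chi(p(m)=m')+4\chi(\ell(m)=m').
\]
Note that $\tau(m,m')$ is even iff $m=m'$.

\begin{lemma}\label{lem:skel}
The automorphisms of the skeleton are exactly the maps induced by level-preserving permutations of $V$. If $\nu\colon\omega\to N$ is a bijection and $\tau(\nu i,\nu j)$ is a computable function of $i,j$, then $\nu^{-1}\alpha$ is computable for some automorphism $\alpha$.
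\end{lemma}

\begin{proof}
The only fixed point of $p$ is $o$, and $V$ consists of the fixed points of $\ell$ other than $o$. The elements $[j;\emptyset]$ are those sent to $o$ by $\ell$, and $j$ is the number of applications of $p$ needed to reach $o$. Levels are then read off using $p$. Any remaining element $[j;\sigma]$ is parsed by repeatedly reading its last letter with $\ell$ and deleting it with $p$. This proves the first claim.

The parsing can be carried out effectively in the copy given by $\nu$. Let $\alpha(n,k)=\nu i$, where $i$ is the $k$th number such that $\nu i$ is an element of $V$ of level $n$, and extend $\alpha$ to an automorphism. Parsing $\nu i$ computes $\alpha^{-1}\nu i$.
\end{proof}

\subsection{Turning a labelling into a continuum}\label{ss:Y}
A \emph{labelling} is any map $h\colon N\to Q$. Put $h(m,m)=h(m)$, and $h(m,m')=\bar 0$ for $m\neq m'$. Let $\widehat N=N\cup\{\infty\}$ be the one-point compactification of the discrete set $N$. Let $F=F_1\sqcup\dots\sqcup F_8$ be a finite set with $|F_j|=j$. Define
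\[
Z(h)=\big\{(m,m',\lambda,e)\in \widehat N^2\times Q\times F:\ m,m'\in N\Rightarrow \lambda=h(m,m')\ \&\ e\in F_{\tau(m,m')}\big\}.
\]
This set is compact. Its isolated points are exactly those with $m,m'\in N$.

Identify $\widehat N$ computably with $\{2^{-i}:i\in\omega\}\cup\{0\}$, and $F$ with a set of rationals in $[0,1]$. Let $Y(h)\subseteq Q$ be the image of $Z(h)\times[0,1]$ under
\begin{equation}\label{eq:emb}
(m,m',\lambda,e,t)\mapsto\big(t,\ (1-t)m,\ tm',\ t(1-t)e,\ t(1-t)\lambda\big).
\end{equation}
In other words, take a \emph{left} copy of $\widehat N$ at $t=0$ and a \emph{right} copy at $t=1$. For each $(m,m',\lambda,e)\in Z(h)$, join the left vertex $m$ to the right vertex $m'$ by an arc. Every left vertex is joined to every right vertex, so $Y(h)$ is a continuum. In particular, it has no isolated points.

The function $t$ is continuous on $Y(h)$. The function $\row=m$ is defined and continuous on $\{t<1\}$, and so is $\col=m'$ on $\{t>0\}$. The map \eqref{eq:emb} identifies $\{0<t<1\}$ with $Z(h)\times(0,1)$, so $\lambda$ and $e$ are continuous there. An \emph{edge} is a set $\{z\}\times(0,1)$ with $z$ isolated in $Z(h)$. For $m,m'\in N$, exactly $\tau(m,m')$ edges run from the left vertex $m$ to the right vertex $m'$.

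\subsection{Properties of $Y(h)$}

\begin{lemma}\label{lem:homeo}
$Y(h)$ and $Y(h')$ are homeomorphic in each of the following cases:
\begin{enumerate}
\item the distance between $h(m)$ and $h'(m)$ tends to $0$ as $m\to\infty$;
\item $h'\alpha=\beta h$, where $\alpha$ is an automorphism of the skeleton and $\beta$ is a self-homeomorphism of $Q$ fixing $\bar 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), send each $(m,m,h(m),e)$ with $m\in N$ to $(m,m,h'(m),e)$, and fix all other points. In (2), put $\alpha\infty=\infty$ and send $(m,m',\lambda,e)$ to $(\alpha m,\alpha m',\beta\lambda,e)$. Both maps are homeomorphisms $Z(h)\to Z(h')$ that respect the identifications made by \eqref{eq:emb}.
\end{proof}

Here is a partial converse.

\begin{lemma}\label{lem:rigid}
If $Y(h)$ and $Y(h')$ are homeomorphic, then the skeleton has an automorphism $\alpha$ with the following property. Whenever $m_j\to\infty$ in $N$, $\tau(m_j,m_j)=2$ for all $j$, and $h'(\alpha m_j)$ converges, the sequence $h(m_j)$ converges too.
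\end{lemma}

\begin{proof}
We first check that a point has an open neighbourhood homeomorphic to $\mathbb{R}$ iff it lies on an edge. Edges are open. Every neighbourhood of a vertex contains a triod. If $(z,t)$ with $0<t<1$ has such a neighbourhood, then a short open subarc of $\{z\}\times(0,1)$ is open in it, and so $z$ is isolated.

Hence a homeomorphism $H\colon Y(h)\to Y(h')$ maps edges onto edges, and their ends to their ends. It also preserves the set $\{t=0\}\cup\{t=1\}$, which is the closure of the set of ends. Two ends are joined by an edge iff they lie on different sides, so $H$ either preserves the two sides or exchanges them. Since $\tau(m,m')$ is even iff $m=m'$, one permutation $\alpha$ of $N$ describes the action of $H$ on both sides. If the sides were exchanged, then $p(m)=m'$ would imply $p(\alpha m')=\alpha m$. Then $p$ would be injective, which it is not. So the sides are preserved, and $\alpha$ preserves $\tau$.

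Let $(m_j)$ be as in the statement, and fix $e\in F_2$. The points
\[
w_j=(\alpha m_j,\alpha m_j,h'(\alpha m_j),e,1/2)
\]
converge to a point $w$ with $t(w)=1/2$. Then $H^{-1}w_j\to H^{-1}w$, and $0<t(H^{-1}w)<1$. The point $H^{-1}w_j$ lies on an edge between the two copies of $m_j$, so its $\lambda$-coordinate is $h(m_j)$. As $\lambda$ is continuous at $H^{-1}w$, the sequence $h(m_j)$ converges.
\end{proof}

\subsection{Complexity analysis}\label{ss:compl}

\begin{lemma}\label{lem:pres}
If $h$ is computable, then $Y(h)$ is a computable closed set. If $h$ is $\zz'$-computable, then $Y(h)$ has a $\Pi^0_1$ copy.
\end{lemma}

\begin{proof}
Let $h$ be computable. The set $Z(h)$ is the union of $(\widehat N^2\setminus N^2)\times Q\times F$ and a computable sequence of points, so it is $\Sigma^0_1$. It is obtained from $\widehat N^2\times Q\times F$ by removing, over each isolated point of $\widehat N^2$, the complement of a uniformly computable finite set. So it is also $\Pi^0_1$. Now apply (C3) to \eqref{eq:emb}. Note that the definition of $Y(h)$ and this argument make sense for any infinite computable set in place of $N$, and any computable function into $\{1,\dots,8\}$ in place of $\tau$.

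Now let $h$ be $\zz'$-computable. We use the standard device of replacing an element by a fresh copy whenever a guess about it changes (compare \cite[\S3.1]{BBGKM}). By Lemma~\ref{lem:homeo}(1) and the Limit Lemma, we may assume that there is a computable array of rational points $h_s(m)$, given by finite codes, with $h_s(m)=h(m)$ for all large $s$. On $N^*=N\times\omega$ put
\[
\tau^*((m,s),(m',s'))=\tau(m,m'),\qquad h^*(m,s)=h_s(m).
\]
Let $Y^*$ be the computable closed set built from these data. Let $C$ be the set of pairs $(m,s)$ such that $s$ is the least stage from which the approximation to $h(m)$ is constant. Then $C$ is co-c.e.~and contains exactly one pair for each $m$. For every $c\in N^*\setminus C$, remove from $Y^*$ the sets $\{t<1,\ \row=c\}$ and $\{t>0,\ \col=c\}$. They are uniformly c.e.~open in $Y^*$, so the remainder is $\Pi^0_1$. The remainder is the space built from $C$, and thus is homeomorphic to $Y(h)$.
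\end{proof}

The next lemma says that any computably compact presentation of $Y(h)$ recovers the skeleton exactly, and recovers one coordinate $h(m)_1$ of the labels up to a fixed error.

\begin{lemma}\label{lem:decode}
If $Y(h)$ has a computably compact presentation, then there are an automorphism $\alpha$ of the skeleton and a c.e.~set $A\subseteq N$ such that, for all $m\in N$,
\[
h(\alpha m)_1\leq 1/2\ \Longrightarrow\ m\in A\ \Longrightarrow\ h(\alpha m)_1<1.
\]
\end{lemma}

\begin{proof}
All computability below refers to the given presentation. By (C1), fix a computable function $f$ with $|f-t|<0.1$. Put $K^0=\{f\leq 0.6\}$ and $K^1=\{f\geq 0.4\}$. These sets are $\Pi^0_1$.

Call a special point $x$ a \emph{left point} if $f(x)<0.4$; then $t(x)<0.5$. Suppose $\row(x)=m$. The set $\{t\leq 0.5,\ \row=m\}$ is connected, being a union of arcs from the left vertex $m$. Also, $\row$ is constant on connected subsets of $\{t<1\}$. Hence
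\begin{equation}\label{eq:sand}
\{t\leq 0.5,\ \row=m\}\ \subseteq\ K^0[x]\ \subseteq\ \{t<0.7,\ \row=m\}.
\end{equation}
So two left points $x,x'$ lie in different rows iff $x'\notin K^0[x]$. By Lemma~\ref{lem:comp}, this relation is c.e.

Every row contains a left point. For $m\in N$, take a special point in the open set $\{t<0.3,\ \row=m\}$. For the row $\infty$, take one in the non-empty open set
\[
\{0<t<0.3,\ \col=o,\ \row\neq o,\ \lambda\neq\bar0\}.
\]
Fix a computable list $u_0,u_1,\dots$ of the left points with $\row(u_0)=\infty$. The set of $k>0$ such that $u_k$ lies in a different row from each of $u_0,\dots,u_{k-1}$ is c.e. Enumerating it, we obtain a computable sequence of left points $x_i$ such that $\nu i=\row(x_i)$ defines a bijection $\nu\colon\omega\to N$. Symmetrically, using $K^1$, we obtain a computable sequence of special points $y_j$ with $f(y_j)>0.6$ such that $\mu j=\col(y_j)$ defines a bijection $\mu\colon\omega\to N$.

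The sets $E_{ij}=K^0[x_i]\cap K^1[y_j]$ are uniformly $\Pi^0_1$. By \eqref{eq:sand} and its mirror image, $E_{ij}$ contains the midpoints of the edges from $\nu i$ to $\mu j$, and so is non-empty. Moreover, it is contained in the union of these edges and in the compact set $T=\{0.3\leq t\leq 0.7\}$. Consider two continuous functions on $T$: the index of the block of $F$ that contains $e$, and the coordinate $\lambda_1$. By Tietze's theorem and (C1), there are computable functions $g_1$ and $g_2$ that approximate them, respectively, to within $0.1$ on $T$. Then
\[
\tau(\nu i,\mu j)=c\iff E_{ij}\subseteq\{|g_1-c|<1/2\}.
\]
By (C2), the function $\tau(\nu i,\mu j)$ has a c.e.~graph, and so it is computable. Its parity tells us when $\nu i=\mu j$. After computably reordering the $y_j$, we may therefore assume that $\mu=\nu$.

On $E_{ii}$ we have $\lambda=h(\nu i)$. So the c.e.~set $A_0=\{i:E_{ii}\subseteq\{g_2<3/4\}\}$ contains every $i$ with $h(\nu i)_1\leq1/2$, and no $i$ with $h(\nu i)_1=1$. Take $\alpha$ from Lemma~\ref{lem:skel}, and let $A=\{m:\nu^{-1}\alpha m\in A_0\}$.
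\end{proof}

\subsection{The continuum $X(M)$}\label{ss:XM}
Fix a metric structure $M$, and a computable bijection $\langle\cdot,\cdot,\cdot\rangle\colon\omega\times\omega\times\mathbb{Q}\to\omega$. An \emph{assignment} is a map $a\colon V\to M$. It is \emph{rich} if, for every $n$, every non-empty open subset of $M$ contains $a(v)$ for infinitely many $v$ of level $n$.

Let $P(a)$ be the set of assignments $b$ such that, for each $\varepsilon>0$, only finitely many $v\in V$ satisfy $2^{|v|}d(av,bv)>\varepsilon$. Give it the metric
\[
\rho(b,b')=\sup_{v\in V}2^{|v|}d(bv,b'v).
\]
If $b\in P(a)$, then $P(b)=P(a)$. The space $P(a)$ is separable: a dense subset is obtained by changing finitely many values of $a$ to points from a countable dense subset of $M$.

A \emph{test of precision $n$} is an element $\gamma=[\langle k,n,q\rangle;\bar v]$ of $N$ in which $\bar v$ has length $r(k)$ and all entries of $\bar v$ have level at least $n$. Note that $\tau(\gamma,\gamma)=2$. For an assignment $b$, put
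\[
\theta_\gamma(b)=\min\big\{1,\ 2^n|R_k(b\bar v)-q|\big\}.
\]
If $m\in N$ is not a test, put $\theta_m(b)=1$. For a test $\gamma$ of precision $n$ we have
\begin{equation}\label{eq:lip}
|\theta_\gamma(b)-\theta_\gamma(b')|\leq\sup_{|v|\geq n}2^{|v|}d(bv,b'v).
\end{equation}
In particular, every $\theta_m$ is $1$-Lipschitz on $P(a)$. For an automorphism $\alpha$ of the skeleton,
\begin{equation}\label{eq:equiv}
\theta_{\alpha m}(b)=\theta_m(b\alpha).
\end{equation}

\begin{definition}
Choose a rich assignment $a$, and a dense sequence $b_1,b_2,\dots$ in $P(a)$ with $b_1=a$. Let
\[
h(m)=\big(0,\ \theta_m(b_1),\ \theta_m(b_2),\ \dots\big),\qquad X(M)=Y(h).
\]
\end{definition}

\begin{proposition}\label{prop:inv}
The homeomorphism type of $X(M)$ depends only on the isomorphism type of $M$.
\end{proposition}

\begin{proof}
An isomorphism transports the choices without changing $h$. So it is enough to compare two choices $a,(b_j)$ and $a',(b'_j)$ in the same $M$. Let $h$ and $h'$ be their labellings.

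Build a level-preserving permutation $\alpha$ of $V$ by back-and-forth. At step $s$, take the first element missing from the domain (for even $s$) or from the range (for odd $s$). By richness, it can be matched with an unused element of the same level so that the new pair $(v,\alpha v)$ satisfies $2^{|v|}d(av,a'\alpha v)<2^{-s}$. In the end, $a'\alpha\in P(a)$. Hence $b\mapsto b\alpha$ is an isometry of $P(a')$ onto $P(a'\alpha)=P(a)$.

Let $\Lambda$ be the set of $1$-Lipschitz functions $u\colon P(a)\to[0,1]$. It is compact under pointwise convergence, and $u\mapsto(0,u(b_1),u(b_2),\dots)$ is continuous and injective. We thus regard $\Lambda$ as a compact subset of the face $\{\lambda_0=0\}$. Under this identification $\theta_m$ is $h(m)$, and the zero function is $\bar0$. Define $\Lambda'$ in the same way from $a'$ and $(b'_j)$.

The formula $(\beta u)(b)=u(b\alpha)$ defines a homeomorphism $\beta\colon\Lambda\to\Lambda'$ fixing $\bar 0$. By \eqref{eq:equiv}, we have $\beta h(m)=h'(\alpha m)$. Extend $\beta$ to $Q$ by Theorem~\ref{thm:And}, and apply Lemma~\ref{lem:homeo}(2).
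\end{proof}

\subsection{The last step of the proof}\label{ss:last}
We verify the three parts of Theorem~\ref{thm:main}, starting with the second.

\begin{proof}[Proof of (2)]
Let $(c_i)$ be a $\dd$-computable presentation of $M$. Take the rich assignment $a$ that runs through the $c_i$ on each level, in a computable pattern that repeats every $i$ infinitely often. Let $(b_j)$ effectively list the finite modifications of $a$ with values among the $c_i$, starting with $a$. Then $h$ is $\dd$-computable. By Proposition~\ref{prop:inv} and Lemma~\ref{lem:pres}, $\dd\in\Spc(X(M))$.

Conversely, let $\dd\in\Spc(X(M))$. Take $\alpha$ and the $\dd$-c.e.~set $A$ from Lemma~\ref{lem:decode}. The assignment $a^*=a\alpha$ is rich, and $h(\alpha m)_1=\theta_m(a^*)$ by \eqref{eq:equiv}. So every test $\gamma=[\langle k,n,q\rangle;\bar v]$ satisfies
\[
|R_k(a^*\bar v)-q|\leq 2^{-n-1}\ \Longrightarrow\ \gamma\in A\ \Longrightarrow\ |R_k(a^*\bar v)-q|<2^{-n}.
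\]
Given $k$, $n$ and an $r(k)$-tuple $\bar v$ of elements of level at least $n$, search for a $q$ that puts the test into $A$. In this way $\dd$ computes a rational $q(k,n,\bar v)$ with
\begin{equation}\label{eq:approx}
|R_k(a^*\bar v)-q(k,n,\bar v)|<2^{-n}.
\end{equation}

This describes each point $a^*v$ only with the limited accuracy allowed by its level, so we pass to limits. For $v$ of level $n$, let $v^+$ be the first $w$ of level $n+1$ with $q(0,n,(v,w))<2^{1-n}$. By \eqref{eq:approx}, any $w$ of that level with $d(a^*v,a^*w)\leq 2^{1-n}$ qualifies. So $v^+$ exists by richness, and $v\mapsto v^+$ is $\dd$-computable. Again by \eqref{eq:approx}, $d(a^*v,a^*v^+)<6\cdot2^{-n}$. Therefore $a^*v,a^*v^+,a^*v^{++},\dots$ converges to a point $c_v\in M$, and
\[
c_{v^+}=c_v,\qquad d(c_v,a^*v)\leq 12\cdot 2^{-|v|}.
\]
By richness, the points $c_v$ are dense. To compute $R_k(c_{v_1},\dots,c_{v_{r(k)}})$ to within $13\cdot2^{-n}$, apply $v\mapsto v^+$ to each $v_i$ until it becomes an element $w_i$ of level at least $n$, and output $q(k,n,\bar w)$. Thus $(c_v)_{v\in V}$ is a $\dd$-computable presentation of $M$.
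\end{proof}

\begin{proof}[Proof of (3)]
A $\Pi^0_1(\dd)$ or $\Sigma^0_1(\dd)$ copy of $X(M)$ is a $\dd'$-computable closed set, so its existence gives $\dd'\in\Sp(M)$ by (2). Conversely, let $\dd'\in\Sp(M)$. As in the proof of (2), $h$ can be chosen $\dd'$-computable, and Lemma~\ref{lem:pres} gives a $\Pi^0_1(\dd)$ copy. Since $X(M)$ has no isolated points, (2) and Theorem~\ref{thm:HKS} give a $\Sigma^0_1(\dd)$ copy.
\end{proof}

\begin{proof}[Proof of (1)]
One direction is Proposition~\ref{prop:inv}. For the other, suppose that $X(M)=Y(h)$ and $X(M')=Y(h')$ are homeomorphic. We use primes for all objects associated with $M'$. Take $\alpha$ from Lemma~\ref{lem:rigid}, and put $a^*=a'\alpha$. This is a rich assignment in $M'$. We claim that, for all sufficiently large $n$,
\begin{equation}\label{eq:close}
|R_k(a\bar v)-R'_k(a^*\bar v)|\leq 2^{1-n}\quad\text{for all $k$ and all $\bar v$ with entries of level $\geq n$.}
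\end{equation}

Suppose that this fails for infinitely many $n$. For each such $n$, fix offending $k$ and $\bar v$, and form two tests $[\langle k,n,q\rangle;\bar v]$. In the first, take $q$ within $2^{-n-1}$ of $R_k(a\bar v)$. In the second, take $q$ at distance more than $1$ from both $R_k(a\bar v)$ and $R'_k(a^*\bar v)$. List these pairs of tests in order of increasing $n$, as $\gamma_0,\gamma_1,\dots$. The values $\theta_{\gamma_j}(a)$ are alternately at most $1/2$ and equal to $1$, so $h(\gamma_j)$ diverges. On the other hand, $\theta'_{\alpha\gamma_j}(a')=\theta'_{\gamma_j}(a^*)=1$ for all $j$. The precisions tend to infinity, so \eqref{eq:lip} gives $\theta'_{\alpha\gamma_j}(b)\to1$ for every $b\in P(a')$. Thus $h'(\alpha\gamma_j)\to(0,1,1,\dots)$. This contradicts Lemma~\ref{lem:rigid} and proves \eqref{eq:close}.

Now consider sequences $(v_n)$ in $V$ with $|v_n|=n$. By \eqref{eq:close} for $k=0$, the sequence $(av_n)$ is Cauchy iff $(a^*v_n)$ is. By richness, every point of $M$ has the form $\lim av_n$, and every point of $M'$ has the form $\lim a^*v_n$. By \eqref{eq:close} again, $\lim av_n\mapsto\lim a^*v_n$ is a well-defined isometry of $M$ onto $M'$ that preserves every predicate.
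\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The passage from a presentation of $M$ to one of $X(M)$ is uniform. The passage back is uniform in finitely many natural numbers. These are the positions of $f,g_1,g_2$ in the sequence from (C1), and the indices of two special points, one in the row $\infty$ and one in the column $\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:spectra} and Corollary~\ref{cor:SW}}
It remains to translate compacta into metric spaces. The next proposition is a variant of computable Gelfand duality \cite{Gelf,Fox} in which the algebraic operations are absorbed into the metric.

\begin{proposition}\label{prop:back}
For every compactum $X$ there is a Polish metric space $M$ with $\Sp(M)=\Spc(X)$.
\end{proposition}

\begin{proof}
Let $B=C(X;[0,1])$ with the supremum metric, and write $f\ominus g=\max(f-g,0)$. The space $M$ is the disjoint union of five pieces. The pieces $M_1,M_2,M_3$ are copies of $B$, the piece $M_4$ is a copy of the set of constant functions in $B$, and $M_5=B\times B$ with the sum metric. For $u\in M_i$ and $w\in M_j$ with $i<j$, put $d(u,w)=3+\kappa(u,w)$. Here $\kappa(u,w)=\|u-w\|$ if $j\leq4$, while for $w=(f,g)\in M_5$ the value $\kappa(u,w)$ is
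\[
\|u-f\|,\qquad\|u-g\|,\qquad\|u-(f\ominus g)\|,\qquad 0
\]
for $i=1,2,3,4$, respectively. The pieces have diameter at most $2$. The function $\kappa$ takes values in $[0,1]$ and is $1$-Lipschitz in each argument on each piece. It follows that $d$ is a metric, and it is complete and separable. By (C1), $\Spc(X)\subseteq\Sp(M)$.

Conversely, take a computable presentation of $M$. After fixing one special point in each piece, we can decide which piece any special point lies in. Let $f,g$ be computable points of $M_1$. We compute in turn the copy of $g$ in $M_2$, the point $(f,g)$ of $M_5$, the point $f\ominus g$ of $M_3$, and its copy in $M_1$. Each step is a search, because $\kappa$ gives the distance from any special point of the relevant piece to the point we want. So $\ominus$ is computable on $M_1$. In particular, $0=f\ominus f$ is a computable point. The value of a special constant $c\in M_4$ is $\kappa(0,c)$, so the rational constants are uniformly computable points of $M_4$, and hence of $M_1$.

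We have $\min(f,g)=f\ominus(f\ominus g)$ and $1-f=1\ominus f$. So $\max(f,g)$ and $|f-g|=\max(f\ominus g,g\ominus f)$ are computable operations as well. Also, $\min_{x}f(x)=1-\|1-f\|$. Let $(f_i)$ list the special points of $M_1$. It follows that the reals
\[
\Delta(\bar q)=\min_{x\in X}\ \max_{i<|\bar q|}|f_i(x)-q_i|
\]
are computable uniformly in non-empty tuples $\bar q$ of rationals from $[0,1]$. The map $x\mapsto(f_i(x))_{i}$ embeds $X$ into $Q$. Its image meets the open box $\{\lambda:\max_{i<|\bar q|}|\lambda_i-q_i|<\varepsilon\}$ iff $\Delta(\bar q)<\varepsilon$. The complement of the image is the union of the boxes with $\Delta(\bar q)>\varepsilon$. So the image is a computable closed set. Relativising, $\Sp(M)\subseteq\Spc(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Every compact spectrum is an isometry spectrum by Proposition~\ref{prop:back}. Every isometry spectrum is the spectrum of a metric structure, and every such spectrum is the compact spectrum of a continuum by Theorem~\ref{thm:main}(2). This proves (1).

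The compact spectrum of a $\Pi^0_1$ or $\Sigma^0_1$ compactum contains $\zz'$. Conversely, if $\zz'\in\Sp(M)$, then $X(M)$ has copies of both kinds by Theorem~\ref{thm:main}(3). This proves (2). Part (3) follows from (1) and Theorem~\ref{thm:HKS}, since each $X(M)$ is perfect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SW}]
By \cite{Sl,We}, there is a countable structure $M$ with $\Sp(M)=\{\dd:\dd\neq\zz\}$. Apply Theorem~\ref{thm:main} to it.
\end{proof}

\begin{remark}
The continuum $X(M)$ contains a Hilbert cube. We do not know whether every isometry spectrum is the compact spectrum of a finite-dimensional compactum.
\end{remark}

\subsection{The planar examples: Proof of Theorem~\ref{thm:plane}}
For $y\colon\omega\to[0,1]\cap\mathbb{Q}$, call $W\subseteq\omega$ a \emph{$y$-separator} if
\[
\{n:y_n=0\}\subseteq W\subseteq\{n:y_n<1\}.
\]
We will build a space such that every degree in its compact spectrum enumerates some $y$-separator, while no single separator is enumerated by all of these degrees. The forcing method of Richter \cite{Ri} and Knight \cite{Kn} shows that countable structures cannot behave in this way.

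\begin{lemma}\label{lem:force}
Let $\mathcal{A}$ be a countable structure. If every degree in $\Sp(\mathcal A)$ enumerates a $y$-separator, then some $y$-separator is c.e.~in every degree in $\Sp(\mathcal A)$.
\end{lemma}

\begin{proof}
Take the language to be relational, and list the atomic formulas effectively so that the $i$th uses only $x_0,\dots,x_i$. For a tuple $\bar a$ from $\mathcal A$, let $D(\bar a)$ be the string of truth values at $\bar a$ of the first $|\bar a|$ formulas. The set
\[
W(e,\bar a)=\{n:\ n\in W_e^{D(\bar b)}\text{ for some }\bar b\supseteq\bar a\}
\]
is c.e.~in every presentation of $\mathcal A$. Suppose that none of these sets is a $y$-separator.

Build a surjection $\pi\colon\omega\to\mathcal A$ by finite extensions. Let $\bar a$ be the part defined before step $e$. If $W(e,\bar a)$ contains some $n$ with $y_n=1$, pass to an extension $\bar b$ with $n\in W_e^{D(\bar b)}$. Otherwise $W(e,\bar a)$ omits some $n$ with $y_n=0$, and so will $W_e^{D(\pi)}$. In either case, append the next element of a fixed listing of $\mathcal A$. The degree of $D(\pi)$ lies in $\Sp(\mathcal A)$ and enumerates no $y$-separator, a contradiction.
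\end{proof}

\subsubsection{The spiral}
Let $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, and embed the annulus $\mathbb{T}\times[0,1]$ computably in the unit square. The map
\[
\sigma(t,u)=(t\bmod 1,\ 2^{-t-u/2})
\]
embeds the strip $[0,\infty)\times[0,1]$ as a spiral winding onto the circle $\mathbb{T}\times\{0\}$. Remove from the strip the open \emph{slits}
\[
(n+0.2+y_n/2,\ n+0.8)\times(1/3,2/3),\qquad n\in\omega.
\]
Let $S_y$ be the $\sigma$-image of what remains, together with the limit circle. It is a continuum. Write $\ang\colon S_y\to\mathbb{T}$ for the first coordinate. We regard $t$ as a continuous function $S_y\to[0,\infty]$, equal to $\infty$ on the limit circle.

The closed set $S_y$ is computable relative to $y$, uniformly, and it grows when the values $y_n$ increase. Moreover,
\begin{equation}\label{eq:c0}
y_n-z_n\to0\quad\Longrightarrow\quad S_y\text{ is homeomorphic to }S_z.
\end{equation}
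To see this, let $\psi$ be the piecewise linear bijection of $[0,\infty)$ that fixes each $n$ and $n+0.8$, sends $n+0.2+y_n/2$ to $n+0.2+z_n/2$, and is linear in between. Then $\psi(t)-t\to0$. So $\sigma(t,u)\mapsto\sigma(\psi(t),u)$ extends, by the identity on the limit circle, to a homeomorphism.

\begin{lemma}\label{lem:spiral}
Every degree in $\Spc(S_y)$ enumerates a $y$-separator.
\end{lemma}

\begin{proof}
Work in a computably compact presentation of $S_y$, and let $\delta=0.01$. Fix a special point $x_0$ with $t(x_0)<\delta$. Fix also a computable $f\colon S_y\to\mathbb{T}$ within $\delta$ of $\ang$; it is obtained by approximating the real and imaginary parts of $\exp(2\pi i\,\ang)$ using (C1).

We first locate points along the spiral. Let $g$ range over the dense sequence from (C1), and $L$ over the integers $\geq2$. Call $(g,L)$ \emph{valid} if $|g(x_0)|<2\delta$ and, whenever $g(x)\leq L$, the distance in $\mathbb{T}$ between $g(x)\bmod1$ and $f(x)$ is less than $2\delta$. By (C2), validity is c.e. If $g$ is within $\delta$ of $\min(t,L+1)$, then $(g,L)$ is valid. We claim that
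\begin{equation}\label{eq:lift}
(g,L)\text{ valid and }g(x)<L-1\quad\Longrightarrow\quad|g(x)-t(x)|<3\delta.
\end{equation}

Take a path starting at $x$. Let $\vartheta$ be the continuous real lift of $\ang$ along it that starts within $3\delta$ of $g(x)$. Suppose that $\vartheta$ never exceeds its initial value by more than $\delta$. As long as $g\leq L$, the difference $g-\vartheta$ is within $3\delta$ of an integer, and by continuity this integer is $0$. This keeps $g$ below $g(x)+7\delta<L$. So $g$ never reaches $L$, and $|g-\vartheta|<3\delta$ along the whole path.

If $x$ were on the limit circle, one backward turn around the circle would lower $\vartheta$ by $1$ without changing $g$, which is impossible. So $x$ is on the spiral. Move from $x$ at constant $t$ to one of the lines $u=0$ and $u=1$, avoiding the slits. Follow that line back to $t=0$, and then go straight to $x_0$. Along this path $\vartheta=t+j$ for a fixed integer $j$. At $x_0$ we get $|j|<6\delta$, so $j=0$. This proves \eqref{eq:lift}.

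Say that a special point $x$ is \emph{placed at $n$} if $|g(x)-n-0.45|<2\delta$ for some valid pair $(g,n+2)$. This relation is c.e. It holds if $|t(x)-n-0.45|<\delta$, and by \eqref{eq:lift} it implies $n+0.4<t(x)<n+0.5$. The $\Pi^0_1$ set $K=f^{-1}[0.35,0.55]$ satisfies
\[
\ang^{-1}[0.4,0.5]\subseteq K\subseteq\ang^{-1}[0.3,0.6].
\]
Let $W$ be the set of $n$ such that two points placed at $n$ lie in different components of $K$. It is c.e.~by Lemma~\ref{lem:comp}.

If $y_n=1$, then $\sigma([n+0.4,n+0.5]\times[0,1])$ is a connected subset of $K$ that contains all points placed at $n$. So $n\notin W$. If $y_n=0$, then the $n$th slit cuts $\sigma([n+0.3,n+0.6]\times[0,1])$ into two parts. Each is clopen in $\ang^{-1}[0.3,0.6]$, and each contains a point placed at $n$. So $n\in W$.
\end{proof}

\subsubsection{Choosing the slits}
We now move a value from $0$ to $1$ in small steps, alternating between two oracles. The small steps imitate Hjorth's turbulence \cite{Hj}, and the alternation comes from the classical minimal pair construction.

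\begin{lemma}\label{lem:prio}
There are $y,z\colon\omega\to[0,1]\cap\mathbb{Q}$ with $|y_n-z_n|\leq 1/(n+1)$ such that no $y$-separator is c.e.~in both $y$ and $z$. Moreover, $y$ has a computable approximation that is non-decreasing and eventually constant at each $n$.
\end{lemma}

\begin{proof}
Start with $y=z=0$. There is one requirement for each pair $(i,j)$, and the requirements are listed in order of priority. Requirement $(i,j)$ says that if $W_i^y=W_j^z$, then this set is not a $y$-separator. It \emph{needs attention} if it has no witness, or if it has a witness $n$ such that currently $y_n<1$ and $n\in W_i^y\cap W_j^z$.

At each stage, serve the first requirement that needs attention. If it has no witness, give it one larger than all numbers used so far, including the uses of all computations seen so far. If it has a witness $n$, raise $y_n$ by $1/(n+1)$ in case $y_n=z_n$, and otherwise raise $z_n$ by $1/(n+1)$. After raising a value, cancel the witnesses of all requirements of lower priority.

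Each witness is acted on finitely often. By induction, each requirement $(i,j)$ receives a final witness $n$ and eventually stops needing attention. Suppose $W=W_i^y=W_j^z$. If $n\in W$, then $y_n=1$, since otherwise the requirement would need attention at all large stages. If $y_n>0$, consider the last time a value was raised at $n$. Only one of the two oracles was changed. The computation enumerating $n$ from the other oracle is never injured, because all later changes occur at new witnesses beyond its use. So $n\in W$.

Therefore, either $y_n=0$ and $n\notin W$, or $y_n=1$ and $n\in W$. In both cases $W$ is not a $y$-separator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $y$ and $z$ from Lemma~\ref{lem:prio}. The set $S_y$ is the union of the uniformly computable closed sets given by the approximations to $y$, so it is c.e.~closed. By \eqref{eq:c0}, the degrees of $y$ and $z$ both lie in $\Spc(S_y)$. If $\Spc(S_y)=\Sp(\mathcal A)$ for a countable structure $\mathcal A$, then Lemmas~\ref{lem:spiral} and~\ref{lem:force} give a $y$-separator that is c.e.~in both $y$ and $z$. This contradicts Lemma~\ref{lem:prio}.

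For the second statement, take $y$ and $z$ from Lemma~\ref{lem:prio} relativised to $\emptyset'$, and suppose that $\Spp(S_y)=\Sp(\mathcal A)$. By a theorem of Soskova and Soskov \cite{SS}, there is a countable structure $\mathcal B$ with $\Sp(\mathcal B)=\{\dd':\dd\in\Sp(\mathcal A)\}$. By Theorem~\ref{thm:HKS} and Friedberg jump inversion,
\[
\Sp(\mathcal B)=\{\mathbf{e}\in\Spc(S_y):\mathbf{e}\geq\zz'\}.
\]
This set contains the degrees of $y\oplus\emptyset'$ and $z\oplus\emptyset'$, and each of its members enumerates a $y$-separator. By Lemma~\ref{lem:force}, some $y$-separator is c.e.~in both $y\oplus\emptyset'$ and $z\oplus\emptyset'$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{BBGKM25}

\bibitem[BBGKM25]{BBGKM}
S.~Badaev, N.~Bazhenov, S.~Goncharov, B.~Kalmurzayev, and A.~Melnikov.
\newblock A non-computable c.e.~closed subset of $[0,1]$.
\newblock arXiv:2508.06187, 2025.

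\bibitem[BHM23]{BHM}
N.~Bazhenov, M.~Harrison-Trainor, and A.~Melnikov.
\newblock Computable Stone spaces.
\newblock {\em Ann. Pure Appl. Logic}, 174(9):103304, 2023.

\bibitem[Bos25]{Bos}
V.~Bosserhoff.
\newblock A counterexample regarding c.e.~closed subsets of $[0,1]$ under homeomorphisms.
\newblock arXiv:2508.00166, 2025.

\bibitem[BEF+24]{Gelf}
P.~Burton, C.~J. Eagle, A.~Fox, I.~Goldbring, M.~Harrison-Trainor, T.~H. McNicholl, A.~Melnikov, and T.~Thewmorakot.
\newblock Computable Gelfand duality.
\newblock arXiv:2402.16672, 2024.

\bibitem[CG17]{CG}
C.~Chang and S.~Gao.
\newblock The complexity of the classification problem of continua.
\newblock {\em Proc. Amer. Math. Soc.}, 145:1329--1342, 2017.

\bibitem[DM23]{DM}
R.~Downey and A.~Melnikov.
\newblock Computably compact metric spaces.
\newblock {\em Bull. Symb. Log.}, 29(2):170--263, 2023.

\bibitem[Fox22]{Fox}
A.~Fox.
\newblock Computable presentations of $C^*$-algebras.
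\newblock arXiv:2206.01415, 2022.

\bibitem[GK03]{GK}
S.~Gao and A.~S. Kechris.
\newblock On the classification of Polish metric spaces up to isometry.
\newblock {\em Mem. Amer. Math. Soc.}, 161(766), 2003.

\bibitem[HMN20]{HMN}
M.~Harrison-Trainor, A.~Melnikov, and K.~M. Ng.
\newblock Computability of Polish spaces up to homeomorphism.
\newblock {\em J. Symb. Log.}, 85(4):1664--1686, 2020.

\bibitem[HKSS02]{HKSS}
D.~Hirschfeldt, B.~Khoussainov, R.~Shore, and A.~Slinko.
\newblock Degree spectra and computable dimensions in algebraic structures.
\newblock {\em Ann. Pure Appl. Logic}, 115:71--113, 2002.

\bibitem[Hjo00]{Hj}
G.~Hjorth.
\newblock {\em Classification and Orbit Equivalence Relations}.
\newblock American Mathematical Society, 2000.

\bibitem[HKS23]{HKS}
M.~Hoyrup, T.~Kihara, and V.~Selivanov.
\newblock Degree spectra of homeomorphism type of compact Polish spaces.
\newblock {\em J. Symb. Log.}, doi:10.1017/jsl.2023.93. Also arXiv:2004.06872, version of January 2024.

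\bibitem[Kni86]{Kn}
J.~F. Knight.
\newblock Degrees coded in jumps of orderings.
\newblock {\em J. Symb. Log.}, 51:1034--1042, 1986.

\bibitem[KMN25]{KMN}
H.~T. Koh, A.~Melnikov, and K.~M. Ng.
\newblock Counterexamples in effective topology.
\newblock {\em J. Symb. Log.}, doi:10.1017/jsl.2025.25.

\bibitem[LMN23]{LMN}
M.~Lupini, A.~Melnikov, and A.~Nies.
\newblock Computable topological abelian groups.
\newblock {\em J. Algebra}, 615:278--327, 2023.

\bibitem[vM01]{vM}
J.~van Mill.
\newblock {\em The Infinite-Dimensional Topology of Function Spaces}.
\newblock North-Holland, 2001.

\bibitem[Ric81]{Ri}
L.~J. Richter.
\newblock Degrees of structures.
\newblock {\em J. Symb. Log.}, 46:723--731, 1981.

\bibitem[RZ18]{RZ}
C.~Rosendal and J.~Zielinski.
\newblock Compact metrizable structures and classification problems.
\newblock {\em J. Symb. Log.}, 83:165--186, 2018.

\bibitem[Sla98]{Sl}
T.~A. Slaman.
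\newblock Relative to any nonrecursive set.
\newblock {\em Proc. Amer. Math. Soc.}, 126:2117--2122, 1998.

\bibitem[SS09]{SS}
A.~Soskova and I.~Soskov.
\newblock A jump inversion theorem for the degree spectra.
\newblock {\em J. Logic Comput.}, 19:199--215, 2009.

\bibitem[Weh98]{We}
S.~Wehner.
\newblock Enumerations, countable structures and Turing degrees.
\newblock {\em Proc. Amer. Math. Soc.}, 126:2131--2139, 1998.

\bibitem[Zie16]{Zi}
J.~Zielinski.
\newblock The complexity of the homeomorphism relation between compact metric spaces.
\newblock {\em Adv. Math.}, 291:635--645, 2016.

\end{thebibliography}

\end{document}
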